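\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cI{\mathcal{I}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\def\di{\,\mathrm{d}}
\def\iu{\mathrm{i}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\allowdisplaybreaks

\title{Homogenization of the waveguide with frequently alternating boundary conditions beyond the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Laplacian in a strip or a layer whose lower boundary carries the Dirichlet condition on an arbitrary closed set and the Neumann condition elsewhere. Its resolvent is compared with that of the Dirichlet Laplacian in the norm of operators from $L_p$ into $W_q^s$, where $1<p\le q<\infty$ and $1/q<s<1+1/q$. We determine this norm up to constants independent of the set, uniformly in the spectral parameter outside a sector. For periodic alternation in a strip we find the exact order in both small parameters. The classical condition for Dirichlet homogenization is sufficient for $sq<2$ and is no longer sufficient for $sq>2$.}
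\end{quote}

\section{Introduction}

Borisov and Cardone \cite{BC} considered the Laplacian in a planar strip whose lower boundary carries the Dirichlet condition on segments of length $2\e\eta$, repeated with period $\e\pi$, and the Neumann condition between them. Under the assumption $\e\ln\eta\to0$ they showed that its resolvent approaches that of the Dirichlet Laplacian. The difference, as an operator from $L_2$ into $W_2^1$, was bounded by $9(\e|\ln\sin\eta|)^{1/4}$.

Non-periodic alternation was treated in \cite{BBC2}, with the same exponent $1/4$. The homogenized Neumann condition was studied in \cite{BBC1} and multidimensional domains in \cite{Sh}. More general equations and geometries, with better rates, can be found in \cite{BK}, \cite{Bo}, \cite{BS}. To our knowledge, all these operator estimates concern data in $L_2$ and measure the error in $L_2$ or $W_2^1$. Outside this setting there are regularity bounds for the solutions themselves: integrability of the gradient to some power above two \cite{AC}, and $W_q^1$-estimates in the related problem of perforated domains \cite{SW}, \cite{RS}.

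Here we find the exact order of the difference of the resolvents as an operator from $L_p$ into $W_q^s$. The Dirichlet set is any closed subset of the boundary, in any dimension, and nothing is assumed to be small. The answer is expressed through one harmonic function. For the model of \cite{BC} we evaluate it explicitly. This gives convergence with sharp rates in $W_2^s$ for $1<s<3/2$ and in $W_q^1$ for $2<q<4$, that is, up to the limit set by the square root singularities at the junction points. In these norms the condition for homogenization changes: the Dirichlet segments must not be smaller than a power of the period.

Energy identities do not reach such norms, and we replace them by a two-sided pointwise estimate for the normal derivative of the difference of the solutions, Lemma~\ref{lm:point}. Several auxiliary tools are known. Lemma~\ref{lm:bhp} is a form of the boundary Harnack principle in slit domains, see \cite{Be}, \cite{DS}. The criteria in Lemma~\ref{lm:tree} are those for Hardy inequalities on trees \cite{ARS}. We prove both lemmas to make the uniformity of the constants clear. The periodic boundary layer is due to Gadyl'shin \cite{G}. Estimates tracking the spectral parameter are familiar for oscillating coefficients, see \cite{Su}.

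The paper is organized as follows. Section~2 contains the statements. In Section~3 we compare solutions near the Dirichlet set, and in Section~4 we derive the pointwise estimate. The general theorems are proved in Section~5. Section~6 deals with periodic alternation.

\section{Formulation of the problem and the main results}

Let $d\ge2$, $x=(x',t)\in\R^{d-1}\times\R$, and let $\Om:=\{0<t<\pi\}$ have upper boundary $\G_+$ and lower boundary $\G_-$. We fix a closed set $\g\subsetneq\G_-$ and put $\G:=\G_-\setminus\g$. The operator $\cH_\g$ in $L_2(\Om)$ is generated by the closure of the form $\|\nabla u\|_{L_2(\Om)}^2$ on smooth functions with bounded support vanishing near $\G_+\cup\g$. The Dirichlet Laplacian is denoted by $\cH_0$. Our object is
\[
\cT_\g(\lambda):=(\cH_\g-\lambda)^{-1}-(\cH_0-\lambda)^{-1}.
\]
Throughout the paper
\begin{equation}\label{exp}
1<p\le q<\infty,\qquad \frac1q<s<1+\frac1q,\qquad
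\sigma:=2-s-\frac dp+\frac dq\ge0,
\end{equation}
and $\delta:=1+1/q-s\in(0,1)$. The condition $\sigma\ge0$ means that $W_p^2\subset W_q^s$. The exponents conjugate to $p,q$ are $p',q'$. The positive constants $c$, $C$, and those hidden in the two-sided estimates $\asymp$, depend only on $d,p,q,s$. In particular, they never depend on $\g$.

Let $D:=\{|t|<\pi\}\setminus\g$, and let $h$ be $\pi$ times the harmonic measure in $D$ of the planes $|t|=\pi$. We set
\[
v:=h-|t|\ge0,\qquad \ell:=\sup v\in(0,\pi].
\]
Thus $v$ is the bounded solution of
\[
\Delta v=0\ \text{ in }\Om,\qquad v=0\ \text{ on }\G_+\cup\g,\qquad \p_tv=-1\ \text{ on }\G.
\]
A \emph{box} is a set $Q=I\times(0,r_Q)$, where $r_Q=2^{-k}\pi$, $k=0,1,\dots$, and $I=r_Q(j+[0,1)^{d-1})$, $j\in\mathbb{Z}^{d-1}$. Let $h_Q$ be the value of $h$ at the center of $Q$, and
\begin{gather}
m(Q):=\int_Q|t^{1-s}\p_tv|^q\di x,\qquad \omega_Q:=\frac{r_Q^{2-d/p}}{h_Q},\nonumber\\
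K:=\sup_Q\,m(Q)^{-1/q'}\Big(\sum_{Q'\subseteq Q}\big(\omega_{Q'}m(Q')\big)^{p'}\Big)^{1/p'},\label{K}\\
K':=\sup_Q\,m(Q)^{1/q}\Big(\sum_{Q'\supseteq Q}\omega_{Q'}^{p'}\Big)^{1/p'}.\label{K1}
\end{gather}
If $m(Q)=\infty$ for some box, we put $K=\infty$.

\begin{theorem}\label{th1}
Assume (\ref{exp}). For every closed $\g\subsetneq\G_-$,
\begin{equation}\label{main}
\|\cT_\g(\iu)\|_{L_p(\Om)\to W_q^s(\Om)}\asymp N(\g):=\ell^\sigma+K,
\end{equation}
the two sides being finite simultaneously. If $p<q$, then $K\asymp K'$. If $p>d$, then $K\asymp\sup_{r_Q=\pi}m(Q)^{1/q}$.
\end{theorem}

A large spectral parameter has the effect of dilating the Dirichlet set.

\begin{theorem}\label{th2}
Assume (\ref{exp}). Let $0<\vartheta\le|\arg\lambda|\le\pi$ and $\kappa:=\max\{1,|\lambda|^{1/2}\}$. Then
\[
\|\cT_\g(\lambda)\|_{L_p(\Om)\to W_q^s(\Om)}+\kappa^s\|\cT_\g(\lambda)\|_{L_p(\Om)\to L_q(\Om)}\asymp\kappa^{-\sigma}N(\kappa\g),
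\]
where the constants depend also on $\vartheta$.
\end{theorem}

In one part of the scale the single number $\ell$ decides whether homogenization takes place.

\begin{theorem}\label{th3}
Assume (\ref{exp}) with $\sigma>0$, and let either $sq<2$ or $sq=2\le q$. Then
\[
c\,\ell^\sigma\le\|\cT_\g(\iu)\|_{L_p(\Om)\to W_q^s(\Om)}\le C\ell^{\min\{\sigma,\delta\}}.
\]
\end{theorem}

The norm used in \cite{BC} is among these. Hence, for any family of sets, convergence in that norm is equivalent to convergence in each of the norms of Theorem~\ref{th3}.

We now take $d=2$ and
\[
\g=\{(x_1,0):\ |x_1-\e\pi j|\le\e\eta\ \text{for some } j\in\mathbb{Z}\},\qquad 0<\eta<\frac\pi2,
\]
so that $\cH_\g$ is the operator $\cH_\e$ of \cite{BC}. Denote the left-hand side of (\ref{main}) by $N_\e$, and let $\rho:=\e\ln\cot(\eta/2)$. Then $\rho\asymp\e|\ln\eta|$ for $\eta\le\pi/4$, and $\rho\asymp\e\cos\eta$ for $\eta\ge\pi/4$.

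\begin{theorem}\label{th4}
Assume (\ref{exp}) with $\sigma>0$. There is $\e_0=\e_0(p,q,s)>0$ such that the following holds whenever $\e\le\e_0$ and $\e|\ln\sin\eta|\le1$. If $s\ge1/2+2/q$, then $N_\e=\infty$. If $s<1/2+2/q$, then for $\eta\le\pi/4$
\begin{equation}\label{perA}
N_\e\asymp\rho^{\min\{\sigma,1\}}+\e^\delta\beta\,(1+\rho^{\sigma-\delta}),\qquad
\beta:=\begin{cases}1,&sq<2,\\ |\ln\eta|^{1/q},&sq=2,\\ \eta^{2/q-s},&sq>2,\end{cases}
\end{equation}
and for $\eta\ge\pi/4$
\begin{equation}\label{perB}
N_\e\asymp\rho^\delta(\cos\eta)^{1/q}+
\begin{cases}\rho^\sigma,&p\ne2,\\ \rho^\sigma|\ln\rho|^{1/2},&p=2.\end{cases}
\end{equation}
\end{theorem}

For $\eta\le\pi/4$ the theorem gives, in particular,
\[
\begin{array}{lll}
L_2\to W_2^s,&1<s<3/2:&N_\e\asymp\e^{3/2-s}\eta^{1-s},\\[2pt]
L_2\to W_q^1,&2<q<4:&N_\e\asymp(\e\eta^{2-q})^{1/q},\\[2pt]
L_q\to W_q^1,&1<q<2:&N_\e\asymp\e^{1/q}+\e|\ln\eta|.
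\end{array}
\]
For instance, if $\eta=\e^\alpha$ with $\alpha>0$, the resolvents converge from $L_2$ into $W_q^1$, $q\ge2$, exactly when $q<\min\{4,2+1/\alpha\}$. The choice $\eta=\exp(-\e^{-1/2})$ shows that $\e\ln\eta\to0$ is not sufficient for any $s,q$ with $sq>2$. A fixed $\eta$ shows that the upper bound in Theorem~\ref{th3} is attained. In the norm of \cite{BC}, the two formulas combine into
\[
N_\e\asymp\big(\e|\ln\sin\eta|\big)^{1/2}\big(1+\e|\ln\cos\eta|\big)^{1/2}.
\]

\begin{remark}
For $\sigma<0$ the norm is infinite, as one sees from the traces of even bump functions concentrating at a point of $\G$. For periodic $\g$ it is also infinite when $p>q$, since the operator commutes with shifts by the period. We do not treat $s\notin(1/q,1+1/q)$ or the exponents $1$ and $\infty$, and we do not compute numerical values of the constants.
\end{remark}

\section{Estimates near the Dirichlet set}

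In this section we compare local solutions and their normal derivatives with $h$. The case $\g=\G_-$, $h=|t|$ is allowed here.

Functions on $\Om$ are continued evenly in $t$, which identifies $\cH_\g$ with the even part of the Dirichlet Laplacian in $D$. For $a=(a',0)\in\G_-$ we write $B(a,r)$ for the ball in $\R^d$ and $\av{z}_{r}$ for the mean of $|z|$ over it.

Let $r\le\pi$ and let $f$ be bounded and even. A \emph{solution} in $B=B(a,r)$ with right-hand side $f$ is a bounded real even function $z$ such that $-\Delta z=f$ in $B\setminus\g$ and $z\to0$ at the points of $B\cap\g$ outside a polar set. It is \emph{homogeneous} if $f=0$. Both $h$ and $\cH_\g^{-1}f$ are solutions. Polar sets are removable for bounded subharmonic functions and can be ignored in the maximum principle \cite[Ch.~5]{AG}. Hence, for a homogeneous solution, $|z|$ extends subharmonically to $B$, and $|z|\le C\av{z}_r$ in $B(a,r/2)$.

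For $0<t_0<\pi$ the function $h(x',2t_0-t)-h(x',t)$ is bounded and subharmonic in $t_0<t<\pi$, and it is non-positive on the boundary of this layer. It is therefore non-positive, which gives the first of the inequalities
\begin{equation}\label{hprop}
\p_th\ge0,\qquad t\le h\le t+\ell,\qquad |\nabla v|\le C\ell/t\qquad\text{in }\Om.
\end{equation}
The last one is the interior gradient estimate; near $\G_+$ we always use odd reflection. Monotonicity and the Harnack inequality yield
\begin{equation}\label{harn}
h(y',R)\le Ch(x',r)\quad\text{if}\quad |x'-y'|+R\le Cr,\quad r,R\in(0,\pi].
\end{equation}

\begin{lemma}\label{lm:bhp}
Let $z_1$ and $z_2\ge0$ be homogeneous solutions in $B(a,r)$. Then
\[
z_2(a',r/2)\,|z_1|\le C\av{z_1}_r\,z_2\quad\text{in }B(a,r/4)\setminus\g.
\]
\end{lemma}

\begin{proof}
We may assume $z_2(a',r/2)=1$. By the Harnack inequality and the Hopf lemma in the half-ball, $z_2(y)\ge c|y_d|/r$ for $y=(y',y_d)\in B(a,r/2)$. Given $x\in B(a,r/4)\setminus\g$, consider in $B':=B((x',0),r/4)$ the harmonic polynomial
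\[
\Psi(y):=16r^{-2}\big(|y'-x'|^2-(d-1)y_d^2\big).
\]
It is non-negative on $\g$, and $\Psi\ge1-4d|y_d|/r$ on $\p B'$. So $\Psi+C_1z_2\ge1$ on $\p B'\setminus\g$ for a suitable $C_1$. By the maximum principle $|z_1|\le C\av{z_1}_r(\Psi+C_1z_2)$ in $B'\setminus\g$. It remains to note that $\Psi(x)\le0$.
\end{proof}

\begin{lemma}\label{lm:grad}
Let $z$ be a homogeneous solution in $B(a,r)$ and $x=(a',t)$, $0<t\le r/8$. Then
\[
|\p_tz(x)|\le C\av{z}_r\Big(\frac{\p_th(x)}{h(a',r)}+\frac1r\Big).
\]
If $z\ge0$, then also
\[
\p_tz(x)\ge c\,z(a',r/2)\frac{\p_th(x)}{h(a',r)}-\frac{C\av{z}_r}{r}.
\]
\end{lemma}

\begin{proof}
Let $Z\ge0$ be a homogeneous solution in $B(a,r/4)$. By the Riesz decomposition, $Z$ is a harmonic function with values in $[0,\sup Z]$ minus the Green potential of a positive measure on $\G_-$. The explicit Green function of the ball with pole on $\G_-$ decreases in $|t|$. Therefore $\p_tZ(x)\ge-Cr^{-1}\sup Z$. We apply this to
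\[
Z=C\av{z}_r\frac{h}{h(a',r)}\pm z\qquad\text{and, if } z\ge0,\text{ to}\qquad Z=z-c\,z(a',r/2)\frac{h}{h(a',r)}.
\]
By Lemma~\ref{lm:bhp} and (\ref{harn}), these functions lie between $0$ and $C\av{z}_r$.
\end{proof}

For a solution with right-hand side $f$ we put $\p_*z(x):=\p_t(z-z_*)(x)$, where $z_*$ is the Green potential of $f$ in $B(x,t)$. The subtracted term depends only on $f$ and $x$, and not on $\g$.

\begin{lemma}\label{lm:inh}
Let $z$ be a solution in $B(a,r)$ with right-hand side $f$, and $x=(a',t)$, $0<t\le r/16$. Let $r_k:=2^{-k}r$, $B_k:=B(a,r_k)$, and let $n\ge1$ be the largest integer with $r_n\ge8t$. Then
\[
|\p_*z(x)|\le C\av{z}_r\Big(\frac{\p_th(x)}{h(a',r)}+\frac1r\Big)
+C\sum_{k=0}^nr_k^2\av{f}_{r_k}\Big(\frac{\p_th(x)}{h(a',r_k)}+\frac1{r_k}\Big).
\]
If $z\ge0$ and $f\ge0$, then also
\[
\p_*z(x)\ge c\,\p_th(x)\sum_{k=1}^n\frac{r_k^2\operatorname{ess\,inf}_{B_{k-1}}f}{h(a',r_k)}
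-\frac{C\av{z}_r}{r}-C\sum_{k=0}^nr_k\av{f}_{r_k}.
\]
\end{lemma}

\begin{proof}
Let $z_k$ be the Green potential of $f$ in $B_k\setminus\g$. Comparison with the Green function of $B_k$ gives $\av{z_k}_{r_k}\le Cr_k^2\av{f}_{r_k}$. We write
\[
z-z_*=(z-z_0)+\sum_{k=1}^n(z_{k-1}-z_k)+(z_n-z_*).
\]
The last term is harmonic in $B(x,t)$, so its gradient at $x$ is at most $Cr_n\av{f}_{r_n}$. The other terms are homogeneous solutions in $B_0$ and in $B_k$, respectively. Lemma~\ref{lm:grad} gives the upper bound.

If $z,f\ge0$, these homogeneous solutions are non-negative. On the cap $\p B_k\cap\{t>r_k/2\}$ we have $z_k=0$ and $z_{k-1}\ge cr_k^2\operatorname{ess\,inf}_{B_{k-1}}f$. Hence $z_{k-1}-z_k$ obeys a lower bound of the same form at $(a',r_k/2)$. The second part of Lemma~\ref{lm:grad} completes the proof.
\end{proof}

\section{Pointwise estimate for the difference of the resolvents}

Here we work at $\lambda=0$. For bounded $f\in L_p(\Om)$ we denote
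\[
u:=\cH_\g^{-1}f,\qquad u_0:=\cH_0^{-1}f,\qquad U:=u-u_0,\qquad g:=\p_tu_0|_{\G_-}.
\]
The Green function $G$ of $\cH_\g$ is symmetric, non-negative, and dominated by the one for $\g=\emptyset$. Thus $\int_\Om G(x,y)\di y\le\pi^2/2$, and $G(x,y)\le Ce^{-c|x-y|}$ for $|x-y|\ge1$. The bounded harmonic functions $U$ and $v$ vanish on $\G_+\cup\g$ up to a polar set and satisfy $-\p_tU=g$, $-\p_tv=1$ on $\G$. Therefore
\begin{equation}\label{rep}
U(x)=\int_\G G(x,b)g(b)\di b,\qquad v(x)=\int_\G G(x,b)\di b.
\end{equation}
The Poisson kernel $P(y,b)$ of $\Om$, $b\in\G_-$, satisfies $\int P\di b\le1$ and
\begin{equation}\label{pois}
\begin{aligned}
&P(y,b)\le C|y-b|^{1-d}e^{-c|y-b|},\\
&P(y,b)\ge cy_d^{1-d}\quad\text{if }|y-b|\le Cy_d,\ y_d\le\pi/2.
\end{aligned}
\end{equation}

We introduce
\[
\tau:=\max\{\sigma-1,0\},\qquad \ell_*:=\sup_\Om t^\tau v,\qquad L:=\ell_*^{\min\{\sigma,1\}}.
\]
For $\sigma\le1$, and so for all $s\ge1$, we simply have $L=\ell^\sigma$. By the maximum principle there is $a\in\G$ with $v(a)>\ell/2$, and then (\ref{hprop}) gives
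\begin{equation}\label{peak}
v(a',\ell/4)\ge\ell/4.
\end{equation}
It follows that in all cases
\begin{equation}\label{Lprop}
\ell^\sigma\le CL,\qquad R\le CLR^{1-\sigma}\ \ (R\le C\ell),\qquad \ell_*R^{-\tau}\le LR^{1-\sigma}\ \ (R\ge\ell).
\end{equation}
Let $S(a,R):=B(a,R)\cap\G_-$ and put $v=0$ on $\g$. The Poisson formula for $v(a',R)$, and a covering if $R>\pi/2$, show that
\begin{equation}\label{vmean}
\int_{S(a,R)}v\di b\le C\ell_*(1+R^{-\tau})R^{d-1},\qquad a\in\G_-,\ R>0.
\end{equation}

\begin{lemma}\label{lm:psi}
Let $a\in\G_-$, $\ell\le r\le2\pi$, and $\psi:=\cH_\g^{-1}\one_{B(a,r)\cap\Om}$. Then
\[
\psi(b)\le Cv(b)\,r^{d+1}(r+|b-a|)^{-d}e^{-c|b-a|},\qquad b\in\G.
\]
\end{lemma}

\begin{proof}
For $f=\one_{\{t<\varrho\}}$ the function $u_0$ depends only on $t$ and is concave, with $g\le\varrho$. Hence $u=u_0+gv$ satisfies
\begin{equation}\label{layer}
\cH_\g^{-1}\one_{\{t<\varrho\}}\le\varrho h.
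\end{equation}
This proves the lemma if $R:=|b-a|\le4r$.

Let $R>4r$, $\varrho:=\min\{R/2,\pi\}$, and $\psi_1:=\cH_\g^{-1}\one_{B(b,\varrho)\cap\Om}$. We claim that $\psi_1(x)\le C\varrho e^{-cR}h(x)$ for $x\in B(a,r)\cap\Om$. For $R\le4\pi$ this follows from (\ref{layer}). For $R>4\pi$ we have $\psi_1\le Ce^{-cR}$ at $x$ and in $B((x',0),\pi)$, where $\psi_1$ is a homogeneous solution. We then use $h\ge t$ if $t\ge\pi/4$, and Lemma~\ref{lm:bhp} otherwise.

Now apply Lemma~\ref{lm:bhp} to $\psi$ and $h$ in $B(b,\varrho)$. Since $G$ is symmetric and $h\le2r$ in $B(a,r)\cap\Om$,
\[
\psi(b)\le\frac{Cv(b)}{\varrho^{d+1}}\int_{B(b,\varrho)\cap\Om}\psi\di x
=\frac{Cv(b)}{\varrho^{d+1}}\int_{B(a,r)\cap\Om}\psi_1\di x\le Cv(b)\frac{r^{d+1}}{\varrho^d}e^{-cR}.\qedhere
\]
\end{proof}

By (\ref{exp}), $\tau<1/p'$. We fix $p_1\in(1,p)$ with $\tau p_1'<1$. A bounded non-negative even function $f\in L_p(\R^d)$ is called \emph{regular} if its mean over each ball is at most $A$ times its essential infimum there. The constant $A=A(d,p_1)$ will be fixed in Section~5. The means of a regular function over balls and boxes of size $\asymp R$ lying within distance $CR$ of each other are comparable. With $f_Q$ the mean over $Q$, we put
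\[
\cI f(x):=\sum_{Q\ni x}\frac{r_Q^2}{h_Q}f_Q.
\]

\begin{lemma}\label{lm:point}
For each regular $f$ there is a function $\cE\ge0$ such that $\|t^{1-s}\cE\|_{L_q(\Om)}\le CL\|f\|_{L_p(\R^d)}$ and
\begin{equation}\label{point}
|\p_tU|+\cE\asymp|\p_tv|\,\cI f+\cE\qquad\text{in }\Om.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the function $\cE$.} Let $\widetilde u_0\in W_p^2(\R^d)$ be the image of $u_0$ under a bounded extension operator, and $\Phi:=f+|\nabla^2\widetilde u_0|$. Then $\|\Phi\|_{L_p}\le C\|f\|_{L_p}$. For $x=(x',t)$ we put $a:=(x',0)$ and
\[
[\Phi]_R:=\Big(\frac1{|B(a,R)|}\int_{B(a,R)}\Phi^{p_1}\Big)^{1/p_1},\qquad
\cE(x):=L\sum_{j=0}^\infty(2^jt)^{1-\sigma}[\Phi]_{2^jt}.
\]
Let $\Theta(x):=t^{d/p-d/q}[\Phi]_t$ for $t>0$, and let $\cM$ be the Hardy--Littlewood maximal operator. We have $t^{d/p}[\Phi]_t\le C\|\Phi\|_{L_p}$ and $[\Phi]_t^{p_1}\le C\cM(\Phi^{p_1})(x)$. Hence
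\[
\Theta^q\le C\|\Phi\|_{L_p}^{q-p}\,\cM(\Phi^{p_1})^{p/p_1},\qquad \|\Theta\|_{L_q}\le C\|\Phi\|_{L_p}.
\]
Since $t^{1-s}\cE=L\sum_j2^{j(s-1)}\Theta(x',2^jt)$, its norm in $L_q$ is at most $L\|\Theta\|_{L_q}\sum_j2^{-j\delta}$, as required.

\emph{Step 2: the effective slope.} Fix $x\in\Om$ and put $r:=\max\{2t,\ell\}$. Let $g_R$ be the mean of $g$ over $S(a,R)$, and $\alpha:=g_r$. We have $g(b)=\int_\Om P(y,b)f(y)\di y$. By (\ref{pois}), the mean of $P(y,\cdot)$ over $S(a,r)$ is at most $C(r+|y-a|)^{1-d}e^{-c|y-a|}$. It is at least $cy_d^{1-d}$ when $|y'-x'|\le y_d$ and $r/8\le y_d\le\pi/2$. As $f$ is regular, this gives
\[
\alpha\asymp\sum_{Q\ni x,\ r_Q\ge\ell}r_Qf_Q.
\]
We have $h_Q\asymp r_Q$ for $r_Q\ge\ell$, and $h_Q\ge r_Q/2$ always. Therefore, by (\ref{Lprop}),
\begin{equation}\label{alpha}
c\,\alpha\le\cI f(x)\le2\sum_{Q\ni x}r_Qf_Q\le C\big(\alpha+\cE(x)\big).
\end{equation}

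\emph{Step 3: approximation in the mean.} The pointwise Poincar\'e inequality for $\p_t\widetilde u_0$ gives
\[
|g(b)-g_R|\le C\int_{B(a,R)}\Phi(y)|y-b|^{1-d}\di y\quad\text{for a.e. }b\in S(a,R).
\]
In particular, $|g_{R/2}-g_R|\le CR[\Phi]_R$. Summing (\ref{vmean}) over dyadic discs centered at $(y',0)$, we find for $y\in B(a,R)$ that
\[
\int_{S(a,R)}v(b)|y-b|^{1-d}\di b\le C\ell_*(1+|y_d|^{-\tau})\ln\frac{2R}{|y_d|}.
\]
Since $\tau p_1'<1$, H\"older's inequality yields
\[
\int_{S(a,R)}v|g-g_R|\di b\le C\ell_*(1+R^{-\tau})R^d[\Phi]_R.
\]
With $R_k:=2^kr$, we deduce from this and (\ref{vmean}) that
\[
\int_{S(a,R_k)}v|g-\alpha|\di b\le C\ell_*(1+R_k^{-\tau})R_k^{d-1}\sum_{j=0}^kR_j[\Phi]_{R_j}.
\]
By (\ref{rep}), Lemma~\ref{lm:psi} and (\ref{Lprop}),
\begin{equation}\label{mean}
\begin{aligned}
\int_{B(a,r)\cap\Om}|U-\alpha v|\di y&\le\int_\G\psi|g-\alpha|\di b
\le Cr^{d+1}\ell_*\sum_{k\ge0}R_k^{-1-\tau}\sum_{j=0}^kR_j[\Phi]_{R_j}\\
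&\le Cr^{d+1}\ell_*\sum_{j\ge0}R_j^{-\tau}[\Phi]_{R_j}\le Cr^{d+1}\cE(x).
\end{aligned}
\end{equation}

\emph{Step 4: approximation of the derivative.} We show that
\begin{equation}\label{corr}
|\p_tU(x)-\alpha\,\p_tv(x)|\le C\big(1+\p_th(x)\big)\cE(x).
\end{equation}
If $t>\ell/16$, then $r\asymp t$, and (\ref{corr}) follows from (\ref{mean}) and the gradient estimate for the harmonic function $U-\alpha v$ in $B(x,t/2)$.

Let $t\le\ell/16$, so that $r=\ell$. Integrating in $t$ and using the Poincar\'e inequality, we get
\[
\av{u_0-\alpha|t|}_\ell\le C\ell^2[\Phi]_\ell\le C\ell\,\cE(x).
\]
By (\ref{mean}), also $\av{u-\alpha h}_\ell\le C\ell\,\cE(x)$. We apply Lemma~\ref{lm:inh} in $B(a,\ell)$ to $u-\alpha h$ and, with $\G_-$ in place of $\g$, to $u_0-\alpha|t|$. In view of $h(x',r_k)\ge r_k$ and (\ref{Lprop}), both values of $\p_*$ are bounded by the right-hand side of (\ref{corr}). Their difference is $\p_tU-\alpha\p_tv$.

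\emph{Step 5: conclusion.} Let $M\ge2$ be a large constant, and suppose first that $\p_th(x)>M$. Then $t\le\ell/16$ by (\ref{hprop}). We apply Lemma~\ref{lm:inh} in $B(a,\pi)$ to $u$ and, with $\G_-$ in place of $\g$, to $u_0$. The decay of $G$ and the regularity of $f$ give
\[
\av{u_0}_\pi+\av{u}_\pi\le C\av{f}_\pi\le C\cI f(x).
\]
By regularity and (\ref{harn}), the sums multiplying $\p_th(x)$ in both bounds for $u$ are comparable with $\cI f(x)$. By (\ref{alpha}), $\sum_kr_k\av{f}_{r_k}\le C(\cI f+\cE)(x)$. Since $\p_tU=\p_*u-\p_*u_0$, we obtain at $x$
\[
(c\,\p_th-C)\,\cI f-C\cE\le\p_tU\le C(\p_th+1)\,\cI f+C\cE.
\]
We fix $M\ge2C/c$. As $\p_tv=\p_th-1\asymp\p_th$, this proves (\ref{point}) at $x$.

If $\p_th(x)\le M$, then $|\p_tv(x)|\le M$, and (\ref{point}) follows from (\ref{alpha}) and (\ref{corr}).
\end{proof}

\section{Convergence of the resolvent of $\cH_\g$}

In this section we turn (\ref{point}) into Theorems~\ref{th1}--\ref{th3}. Two auxiliary lemmas come first.

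\begin{lemma}\label{lm:norm}
Let $U$ be harmonic in $\Om$ and vanish on $\G_+$. Then $\|U\|_{W_q^s(\Om)}\asymp\|t^{1-s}\nabla U\|_{L_q(\Om)}$. If $U\in W_2^1(\Om)$, these norms are also comparable with $\|t^{1-s}\p_tU\|_{L_q(\Om)}$.
\end{lemma}

\begin{proof}
Integration from $\G_+$ gives $\|U\|_{L_q}\le C\|t^{1-s}\p_tU\|_{L_q}$, which settles the first claim for $s=1$. Let $s\ne1$ have integer part $k$. We use the classical description of harmonic functions in fractional Sobolev spaces,
\[
\|U\|_{W_q^s}\asymp\|U\|_{W_q^k}+\|t^{k+1-s}\nabla^{k+1}U\|_{L_q};
\]
see \cite[Th.~4.1]{JK}, applied to the odd continuation of $U$ across $\G_+$ on overlapping pieces of unit size. For $k=0$ this is the first claim. For $k=1$ the right-hand side is comparable with $\|t^{1-s}\nabla U\|_{L_q}$ by interior estimates and Hardy's inequality, since $(1-s)q>-1$.

If $U\in W_2^1(\Om)$, then $\p_{x_j}U(\cdot,t)$ is obtained from $\p_tU(\cdot,t)$ by the Fourier multiplier $-\iu\xi_j|\xi|^{-1}\tanh((\pi-t)|\xi|)$. By Mikhlin's theorem it is bounded in $L_q(\R^{d-1})$ uniformly in $t$.
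\end{proof}

Given a measure $m$ on $\Om$ and numbers $\omega_Q\ge0$, let $\cC$ be the least constant in
\begin{equation}\label{tree}
\Big\|\sum_Q\omega_Qc_Q\one_Q\Big\|_{L_q(m)}\le\cC\Big(\sum_Qc_Q^p\Big)^{1/p},\qquad c_Q\ge0.
\end{equation}
Boxes of equal size are disjoint and $p\le q$, so
\begin{equation}\label{scales}
\sup_Q\omega_Qm(Q)^{1/q}\le\cC\le\sum_{k\ge0}\ \sup_{r_Q=2^{-k}\pi}\omega_Qm(Q)^{1/q}.
\end{equation}

\begin{lemma}\label{lm:tree}
Let $0<m(Q)<\infty$ for all boxes, and define $K$, $K'$ by (\ref{K}), (\ref{K1}). Then $K'\le\cC\asymp K$. If $p<q$, then $K\le CK'$.
\end{lemma}

\begin{proof}
By duality, $\cC$ is the least constant in
\[
\sum_Q\Big(\omega_Q\int_QF\di m\Big)^{p'}\le\cC^{p'}\|F\|_{L_{q'}(m)}^{p'},\qquad F\ge0.
\]
Taking $F=\one_Q$ gives $K,K'\le\cC$. Conversely, let $F^*(x)$ be the supremum of the $m$-means of $F$ over the boxes containing $x$. The maximal boxes on which this mean exceeds $y$ are disjoint, and $p'\ge q'$. So the sum of $(\omega_Qm(Q))^{p'}$ over all boxes with mean exceeding $y$ is at most $K^{p'}m\{F^*>y\}^{p'/q'}$. The left-hand side above is therefore at most
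\[
p'K^{p'}\int_0^\infty y^{p'-1}m\{F^*>y\}^{p'/q'}\di y\le CK^{p'}\|F^*\|_{L_{q'}(m)}^{p'}.
\]
Doob's inequality gives $\cC\le CK$.

Let $p<q$ and $\Lambda_Q:=\sum_{Q'\supseteq Q}\omega_{Q'}^{p'}$. For $Q'\subseteq Q$ we have $m(Q')\le\min\{m(Q),(K')^q\Lambda_{Q'}^{-q/p'}\}$. Hence, for $x\in Q$,
\[
\sum_{x\in Q'\subseteq Q}\omega_{Q'}^{p'}m(Q')^{p'-1}\le\int_0^\infty\min\{m(Q),(K')^qy^{-q/p'}\}^{p'-1}\di y.
\]
The integral converges because $q/p>1$, and it equals $C(K')^{p'}m(Q)^{p'/q'-1}$. Integrating over $Q$ with respect to $m$, we get $K\le CK'$.
\end{proof}

From now on $m$ and $\omega_Q$ are those of Section~2. Since $\p_tv$ is analytic and does not vanish identically, $m(Q)>0$. Thus $\cC\asymp K$, including the case when both are infinite.

\begin{lemma}\label{lm:zero}
The norm $T:=\|\cT_\g(0)\|_{L_p(\Om)\to W_q^s(\Om)}$ satisfies $T\asymp\ell^\sigma+\cC$.
\end{lemma}

\begin{proof}
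Let $f$ be real and bounded with bounded support, continued evenly and then by zero. Put $F:=(\cM|f|^{p_1})^{1/p_1}$. Then $|f|\le F$ and $\|F\|_{L_p}\le C\|f\|_{L_p}$. By the Coifman--Rochberg theorem \cite{CR}, $\cM F\le C(d,p_1)F$. We can thus fix $A$ so that both $F$ and $2F+f$ are always regular.

For a non-negative function $\varphi$, $\cI\varphi$ is the sum in (\ref{tree}) with $c_Q=r_Q^{d/p}\varphi_Q$. The upper halves $Q^+$ of the boxes are disjoint, so $\sum c_Q^p\le C\|\cM\varphi\|_{L_p}^p$. Writing $f=(2F+f)-2F$ and using Lemmas~\ref{lm:point} and~\ref{lm:norm}, we obtain
\[
T\le C(\cC+L).
\]
Conversely, given finitely many $c_Q\ge0$, take $f=\sum c_Qr_Q^{-d/p}\one_{Q^+}$. Then $\|f\|_{L_p(\Om)}^p\le\sum c_Q^p$ and $\sum\omega_Qc_Q\one_Q\le2\cI F$. The same lemmas give
\[
\cC\le C(T+L).
\]
In view of (\ref{Lprop}), it remains to prove that $L\le C(\ell^\sigma+\cC)$ and $L\le CT$.

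The first inequality needs proof only for $\sigma>1$. For $t\ge\ell$, cover $B(x,t/2)\cap\Om$ by a bounded number of boxes with $r_Q\asymp t$. For them $m(Q)^{1/q}\le\cC/\omega_Q\le C\cC t^{d/p-1}$. The mean value property gives $|\p_tv(x)|\le C\cC t^{-\sigma}$, and integration from $\G_+$ gives $t^\tau v\le C\cC$. For $t<\ell$ we have $t^\tau v\le\ell^\sigma$.

For the second inequality we choose a point $x_0=(x_0',t_0)$. If $\sigma\le1$, it is the point in (\ref{peak}). If $\sigma>1$, it is any point with $t_0^\tau v(x_0)\ge\ell_*/2$; then $t_0\ge c\ell$ by (\ref{Lprop}). Let $a:=(x_0',0)$ and $r:=\max\{2t_0,\ell\}\asymp t_0$. In both cases $r^{\sigma-1}v(x_0)\ge cL$, and by (\ref{vmean}) the mean of $v$ over $S(a,R)$ is at most $Cv(x_0)$ for $R\ge r$.

Take $f=\one_{B(a,r)\cap\Om}$. The trace of $U$ on $\G_-$ is that of the function $\psi$ of Lemma~\ref{lm:psi}. By (\ref{rep}), the mean value property and that lemma,
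\begin{gather*}
cr^dv(x_0)\le\int_{B(a,r)\cap\Om}v\di x=\int_{\G_-}\psi\di b\le Cr^dv(x_0),\\
\int_{\G_-\setminus S(a,Mr)}\psi\di b\le CM^{-1}r^dv(x_0),\qquad M\ge1.
\end{gather*}
Choosing first a large constant $M_1$ and then a larger $M_2$, we see that the means of $\psi$ over $S(a,M_1r)$ and $S(a,M_2r)$ differ by at least $crv(x_0)$. In the cylinder $Z:=\{|x'-x_0'|<M_2r,\ 0<t<r/2\}$, the trace and Poincar\'e inequalities give
\[
rv(x_0)\le Cr^{1-d}\int_Z|\nabla U|\di x\le Cr^{s-d/q}\|t^{1-s}\nabla U\|_{L_q}\le Cr^{2-\sigma}T.
\]
Here H\"older's inequality applies because $s>1/q$. Hence $L\le CT$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
We have
\begin{equation}\label{sect}
\|(\cH_\g-\lambda)^{-1}\|_{L_p\to L_p}\le C\kappa^{-2},
\end{equation}
and likewise in $L_q$ and for $\cH_0$. For $\lambda=\iu$ and for small $\lambda$ this follows from the positivity of the semigroup and the bound $\|\cH_\g^{-1}\|_{L_p\to L_p}\le\pi^2/2$. For other $\lambda$ we use that the Dirichlet heat kernel of $D$ is dominated by the free one. Such a Gaussian bound implies that the semigroup is bounded in $L_p$ on every proper subsector of the right half-plane, with a constant depending only on $d$ and the angle \cite[Sec.~3.4]{D}, \cite{O}. The Laplace transform then gives (\ref{sect}).

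The dilation $x\mapsto\kappa x$ leads to a problem in the layer of width $\kappa\pi$, with Dirichlet set $\kappa\g$ and spectral parameter $\lambda\kappa^{-2}$ of modulus at most one. We compare it with the problem in $\Om$ with the same set $\kappa\g$ and spectral parameter $0$. In both problems the resolvents are uniformly bounded in $L_p$ and $L_q$. By local elliptic estimates, the Dirichlet resolvents are uniformly bounded from $L_q$ into $W_q^2$.

Let $\chi=\chi(t)$ be smooth, equal to one for $t<1$ and to zero for $t>2$. Take either of the two problems and $f\in L_p\cap L_2$. Let $u$ be the solution with mixed conditions, and $U$ its difference from the Dirichlet solution. Then $\chi u$ solves the other mixed problem with a right-hand side $\widetilde f$, and $\|\widetilde f\|_{L_p}\le C\|f\|_{L_p}$ by interior estimates. Let $\widetilde U$ be the difference of the solutions of the other problem for $\widetilde f$. Both $U$ and $\widetilde U$ have the trace of $u$ on $\G_-$. So $U-\chi\widetilde U$ solves the Dirichlet problem in the layer we started from. Its right-hand side has $L_q$-norm at most $C\|\widetilde U\|_{L_q}$, again by interior estimates. Hence $\|U\|_{W_q^s}\le C\|\widetilde U\|_{W_q^s}$.

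Thus the differences of the resolvents in the two problems have comparable norms, which are $\asymp N(\kappa\g)$ by Lemma~\ref{lm:zero}. Under the dilation the norm of $f$ is multiplied by $\kappa^{d/p-2}$, while the $W_q^s$-norm of the dilated $U$ is comparable with $\kappa^{d/q-s}(\|U\|_{W_q^s(\Om)}+\kappa^s\|U\|_{L_q(\Om)})$. This proves Theorem~\ref{th2}, and $\lambda=\iu$ gives (\ref{main}). The statement for $p<q$ is contained in Lemma~\ref{lm:tree}. The one for $p>d$ follows from (\ref{scales}) and $\omega_Q\le2r_Q^{1-d/p}$.
\end{proof}

By the \emph{contribution} of a family of boxes we mean the value of $\cC$ when $\omega_Q$ is replaced by zero outside this family. Contributions are subadditive. The next lemma holds for any measure as in Lemma~\ref{lm:tree}.

\begin{lemma}\label{lm:contr}
Let $\sigma>0$ and $0<R\le C$.

(i) If the boxes with $r_Q<R$ satisfy
\begin{equation}\label{small}
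m(Q)\le Cr_Q^{d-sq}h_Q^q,
\end{equation}
then they contribute at most $CR^\sigma$.

(ii) If the boxes with $r_Q\ge R$ satisfy $m(Q)\le C\mu^qr_Q^{d-1}$, then they contribute at most $C\mu(1+R^{\sigma-\delta})$.
\end{lemma}

\begin{proof}
The quantity $\omega_Qm(Q)^{1/q}$ is at most $Cr_Q^\sigma$ in (i) and at most $C\mu r_Q^{\sigma-\delta}$ in (ii). So (\ref{scales}) suffices, except in (ii) with $\sigma=\delta$. In that case $p<q$ and $\omega_Q\le2r_Q^{-(d-1)/q}$. Hence $K'\le C\mu$ for the truncated family, and Lemma~\ref{lm:tree} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We first check (\ref{small}) for every box $Q=I\times(0,r)$. Since $|\p_tv|\le1+\p_th$ and $h_Q\ge r/2$, we may replace $\p_tv$ by $\p_th$. In $Q$ we have $0\le\p_th\le Ch_Q/t$.

Let $\varphi(x')\ge0$ be a cut-off function at scale $r$, equal to one on $I$. The integral $\int\varphi\,\p_th\di x'$ is at most $Ch_Qr^{d-2}$ at $t=r/2$. Its derivative in $t$ is $-\int h\Delta\varphi\di x'=O(h_Qr^{d-3})$. Therefore $\int_I\p_th\di x'\le Ch_Qr^{d-2}$ for $0<t<r$, and
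\[
\int_Q(t^{1-s}\p_th)^q\di x\le Ch_Q^qr^{d-2}\int_0^rt^{1-sq}\di t.
\]
This gives (\ref{small}) for $sq<2$. For $sq=2\le q$ the integrand on the left is at most $Ch_Q^{q-2}(\p_th)^2$. Caccioppoli's inequality for the non-negative subharmonic function $h$ gives $\int_Q(\p_th)^2\di x\le Ch_Q^2r^{d-2}$, and (\ref{small}) follows again.

If $r\ge\ell$, we cover the bottom part of $Q$ by boxes of size in $(\ell/2,\ell]$, apply (\ref{small}) to them, and use $|\p_tv|\le C\ell/t$ above them. As $sq>1$, this yields $m(Q)\le C\ell^{\delta q}r^{d-1}$. By Lemma~\ref{lm:contr} with $R=\ell$, we get $\cC\le C(\ell^\sigma+\ell^\delta)$. It remains to apply Theorem~\ref{th1}.
\end{proof}

\section{Periodic alternation}

This section contains the proof of Theorem~\ref{th4}. We put $\ell_0:=\e|\ln\sin\eta|\le1$, $\theta:=\pi/2-\eta$, $\xi:=x/\e$, $z:=\xi_1+\iu\xi_2$, and
\[
X:=\operatorname{Re}\ln\big(\sin z+\sqrt{\sin^2z-\sin^2\eta}\,\big)-\xi_2,\qquad Y:=X+\xi_2-\ln\sin\eta.
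\]
By \cite{G}, see also \cite[Sec.~3]{BC}, $X$ is harmonic for $\xi_2>0$, continuous up to the boundary, $\pi$-periodic in $\xi_1$, and decays as $\xi_2\to\infty$. The function $Y(x/\e)$ vanishes on $\g$ and satisfies the Neumann condition on $\G$. The maximum of $Y$ on the line $\xi_2=0$ is $\ln\cot(\eta/2)$.

Differentiation gives $\p_{\xi_2}X=\operatorname{Re}(F-1)$, where
\[
F:=\sqrt{1+V},\qquad \operatorname{Re}F>0,\qquad V:=-\frac{\cos^2\eta}{\sin(z-\eta)\sin(z+\eta)}.
\]
Hence $|F-1|\asymp\min\{|V|,|V|^{1/2}\}$, and
\begin{equation}\label{decay}
|X|+|\nabla_\xi X|\le Ce^{-2\xi_2}\cos^2\eta,\qquad \xi_2\ge1/2.
\end{equation}

\begin{lemma}\label{lm:beta}
Let $\Pi:=(0,\pi)\times(0,\infty)$ and $\beta_*:=\|\xi_2^{1-s}\p_{\xi_2}X\|_{L_q(\Pi)}$. If $s\ge1/2+2/q$, then $\beta_*=\infty$. Otherwise $\beta_*\asymp\beta$ for $\eta\le\pi/4$, and $\beta_*\asymp\theta^{\delta+1/q}$ for $\eta\ge\pi/4$. In the finite case, at least half of $\beta_*^q$ comes from the region $\xi_2\le C$ if $\eta\le\pi/4$, and from the region $|z-\pi/2|\le C\theta$ if $\eta\ge\pi/4$.
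\end{lemma}

\begin{proof}
The holomorphic function $F-1$ has zero mean over each horizontal period. By M.~Riesz's theorem on conjugate functions, we may replace $|\p_{\xi_2}X|$ by $\min\{|V|,|V|^{1/2}\}$ in the definition of $\beta_*$. The singularities at the junction points are integrable exactly when $s<1/2+2/q$. Assume this.

For $\eta\le\pi/4$ we have $|V|\asymp|z^2-\eta^2|^{-1}$ when $|\xi_1|\le\pi/2$, $\xi_2\le1$. Thus
\[
\beta_*^q\asymp\eta^{2-sq}+\int_\eta^1r^{1-sq}\di r\asymp\beta^q.
\]
For $\eta\ge\pi/4$ and $\zeta:=z-\pi/2$ we have $|V|\asymp\theta^2|\zeta^2-\theta^2|^{-1}$ in $\Pi\cap\{\xi_2\le1\}$. Since $(1+s)q>2$,
\[
\beta_*^q\asymp\theta^{2+(1-s)q}+\theta^{2q}\int_\theta^1r^{1-(1+s)q}\di r\asymp\theta^{\delta q+1}.
\]
The tails of the same integrals, together with (\ref{decay}), give the last statement.
\end{proof}

Let $\di m_*:=|t^{1-s}(\p_{\xi_2}X)(x/\e)|^q\di x$, and let $\cC_*$ be the constant in (\ref{tree}) for $m_*$ and the same $\omega_Q$.

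\begin{lemma}\label{lm:model}
For small $\e$ we have $h\asymp\e Y(x/\e)$, $\ell\asymp\rho$, and $\cC\asymp\cC_*+\ell_0$.
\end{lemma}

\begin{proof}
Put $h_*:=\pi(\pi+\ell_0)^{-1}\e Y(x/\e)$. Since $\e\cos^2\eta\le2\ell_0$, the estimate (\ref{decay}) on $\G_+$ and the maximum principle give $|h-h_*|\le C\ell_0e^{-2\pi/\e}h$. The first two claims follow. Applying Lemma~\ref{lm:grad} to $h-h_*$ with $r=\pi$, we get for $t\le\pi/8$
\[
\p_tv=\frac{\pi\p_{\xi_2}X-\ell_0}{\pi+\ell_0}+O(\ell_0e^{-2\pi/\e})(1+|\p_tv|).
\]
For $t>\pi/16$ we have $v\le C\ell_0$, so $\p_tv=O(\ell_0)$ for $t>\pi/8$. By (\ref{decay}), $\p_{\xi_2}X=O(\ell_0)$ there as well. Therefore
\begin{equation}\label{comp}
|\p_tv|+\ell_0\asymp|\p_{\xi_2}X|+\ell_0\qquad\text{in }\Om.
\end{equation}
For the measure $(t^{1-s}\ell_0)^q\di x$ the constant in (\ref{tree}) is at most $C\ell_0$, by (\ref{scales}) and $\sigma>0$. Hence $\cC+\ell_0\asymp\cC_*+\ell_0$. Finally, $v(x_1,\pi/2)\ge c\ell_0$ and $v(x_1,\pi)=0$. So $m(Q)^{1/q}\ge c\ell_0$ when $r_Q=\pi$, and $\cC\ge c\ell_0$.
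\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
By Theorem~\ref{th1} and Lemma~\ref{lm:model},
\begin{equation}\label{red}
N_\e\asymp\rho^\sigma+\ell_0+\cC_*.
\end{equation}
If $s\ge1/2+2/q$, then $\cC_*=\infty$ by Lemma~\ref{lm:beta}. Let $s<1/2+2/q$ and $\mu:=\e^\delta\beta_*$. Periodicity and Lemma~\ref{lm:beta} give
\begin{equation}\label{mass}
m_*(Q)\le C\mu^q\max\{r_Q,\e\},\qquad m_*(Q)\ge c\mu^qr_Q\quad\text{if }r_Q\ge C\e.
\end{equation}

Consider a box with $r_Q\le C\e\min\{\eta,\theta\}$. Near a boundary point which is not a junction, $h$ continues harmonically by reflection. Near a junction it does so after the square root change of variable. Together with (\ref{harn}), this yields
\[
|\nabla h(x)|\le C\frac{h_Q}{r_Q}\Big(1+\frac{r_Q}{\operatorname{dist}(x,J)}\Big)^{1/2},\qquad x\in Q,
\]
where $J$ is the set of junction points. By (\ref{comp}), such boxes satisfy (\ref{small}) with $m_*$ in place of $m$.

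\emph{The case $\eta\le\pi/4$.} Here $\ell_0\asymp\rho\ge c\e$. By (\ref{decay}) and $h\ge t$, we have $h_Q\asymp r_Q+\rho$ for $r_Q\ge\e$. Using (\ref{mass}) with $r_Q=\pi$ and with $r_Q\asymp\rho$, we obtain $\cC_*\ge c\mu(1+\rho^{\sigma-\delta})$.

For the upper bound, Lemma~\ref{lm:contr} shows that the boxes with $r_Q<\e\eta$ contribute at most $C\rho^\sigma$, and those with $r_Q\ge\max\{\rho,\e\}$ at most $C\mu(1+\rho^{\sigma-\delta})$. For $\e\le r_Q<\rho$,
\[
\omega_Qm_*(Q)^{1/q}\le C\mu\rho^{-1}r_Q^{1+\sigma-\delta},\qquad 1+\sigma-\delta=2-\frac2p+\frac1q>0.
\]
Let $\e\eta\le r_Q<\e$. From $\cosh Y\ge|\sin z|/\sin\eta\ge\xi_2/\eta$ and the Harnack inequality we get
\[
h_Q\ge c\e\ln\frac{2r_Q}{\e\eta}\ge\frac{c\rho}{\ln(2\e/r_Q)},\qquad
\omega_Qm_*(Q)^{1/q}\le\frac{C\mu\e^{1/q}}{\rho}\,r_Q^{2-2/p}\ln\frac{2\e}{r_Q}.
\]
By (\ref{scales}), the last two families contribute at most $C\mu\rho^{\sigma-\delta}$. Now (\ref{red}) gives (\ref{perA}).

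\emph{The case $\eta\ge\pi/4$.} Here $\rho\asymp\e\theta$, $\rho<\e$, $\mu\asymp\rho^\delta\theta^{1/q}$, and $\ell_0\asymp\e\theta^2\le C\mu$. Put $\nu:=\mu\e^{1/q}\asymp\rho^{\sigma-1+2/p}$. The quantity $\nu\e^{1-2/p}=\mu\e^{\sigma-\delta}$ is at most $C\rho^\sigma$ if $p\le2$, and at most $\mu$ if $p\ge2$. By Lemma~\ref{lm:contr}, the boxes with $r_Q<\rho$ and those with $r_Q\ge\e$ therefore contribute at most $C(\mu+\rho^\sigma)$. A box with $r_Q=\pi$ shows that $\cC_*\ge c\mu$.

For the remaining boxes, $m_*(Q)\le C\nu^q$ and $\omega_Q\asymp r_Q^{1-2/p}$. If $p\ne2$, then by (\ref{scales}) they contribute at most
\[
C\nu(\rho^{1-2/p}+\e^{1-2/p})\le C(\mu+\rho^\sigma).
\]
This proves (\ref{perB}) for $p\ne2$.

Let $p=2$, so that $\nu\asymp\rho^\sigma$. On each maximal box $Q_0$ of this family, the Cauchy--Schwarz inequality bounds the corresponding part of the sum in (\ref{tree}) by $C|\ln\rho|^{1/2}(\sum_{Q\subseteq Q_0}c_Q^2)^{1/2}$. Since $q\ge2$, the family contributes at most $C\nu|\ln\rho|^{1/2}$. Conversely, Lemma~\ref{lm:beta} provides a box with $r_Q\asymp\rho$ and $m_*(Q)\ge c\nu^q$. It lies in at least $c|\ln\rho|$ boxes $Q'$, each with $\omega_{Q'}\asymp1$. The inequality $K'\le\cC$ of Lemma~\ref{lm:tree}, applied to $m_*$, gives $\cC_*\ge c\nu|\ln\rho|^{1/2}$. Together with (\ref{red}), this completes the proof.
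\end{proof}

\begin{thebibliography}{BBC2}

\bibitem[AC]{AC} Yu.A. Alkhutov, G.A. Chechkin 2021 The Meyer's estimate of solutions to Zaremba problem for second-order elliptic equations in divergent form \textit{C. R. M\'ecanique} 349 299--304

\bibitem[ARS]{ARS} N. Arcozzi, R. Rochberg, E. Sawyer 2002 Carleson measures for analytic Besov spaces \textit{Rev. Mat. Iberoamericana} 18 443--510

\bibitem[AG]{AG} D.H. Armitage, S.J. Gardiner 2001 \textit{Classical potential theory} (London: Springer)

\bibitem[Be]{Be} M. Benedicks 1980 Positive harmonic functions vanishing on the boundary of certain domains in $\R^n$ \textit{Ark. Mat.} 18 53--72

\bibitem[Bo]{Bo} D.I. Borisov 2023 Operator estimates in two-dimensional problems with a frequent alternation in the case of small parts with the Dirichlet condition \textit{Trudy Inst. Mat. Mekh. UrO RAN} 29(1) 36--55

\bibitem[BBC1]{BBC1} D. Borisov, R. Bunoiu, G. Cardone 2010 On a waveguide with frequently alternating boundary conditions: homogenized Neumann condition \texttt{arXiv:1010.2072}

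\bibitem[BBC2]{BBC2} D. Borisov, R. Bunoiu, G. Cardone 2012 Waveguide with non-periodically alternating Dirichlet and Robin conditions: homogenization and asymptotics \texttt{arXiv:1203.0210}

\bibitem[BC]{BC} D. Borisov, G. Cardone 2009 Homogenization of the planar waveguide with frequently alternating boundary conditions \texttt{arXiv:0905.0338}

\bibitem[BK]{BK} D.I. Borisov, M.N. Konyrkulzhaeva 2022 Operator $L_2$-estimates for two-dimensional problems with rapidly alternating boundary conditions \textit{J. Math. Sci.} 267 319--337

\bibitem[BS]{BS} D.I. Borisov, R.R. Suleimanov 2025 On operator estimates for elliptic equations in two-dimensional domains with fast oscillating boundary and frequent alternation of boundary conditions \textit{Sb. Math.} 216 1037--1054

\bibitem[CR]{CR} R.R. Coifman, R. Rochberg 1980 Another characterization of BMO \textit{Proc. Amer. Math. Soc.} 79 249--254

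\bibitem[D]{D} E.B. Davies 1989 \textit{Heat kernels and spectral theory} (Cambridge Univ. Press)

\bibitem[DS]{DS} D. De Silva, O. Savin 2019 A short proof of Boundary Harnack Inequality \texttt{arXiv:1909.00062}

\bibitem[G]{G} R.R. Gadyl'shin 1999 On the eigenvalue asymptotics for periodically clamped membranes \textit{St. Petersburg Math. J.} 10 1--14

\bibitem[JK]{JK} D. Jerison, C.E. Kenig 1995 The inhomogeneous Dirichlet problem in Lipschitz domains \textit{J. Funct. Anal.} 130 161--219

\bibitem[O]{O} E.M. Ouhabaz 1995 Gaussian estimates and holomorphy of semigroups \textit{Proc. Amer. Math. Soc.} 123 1465--1474

\bibitem[RS]{RS} R. Righi, Z. Shen 2024 Dirichlet problems in perforated domains \texttt{arXiv:2402.13021}

\bibitem[Sh]{Sh} T.F. Sharapov 2014 On the resolvent of multidimensional operators with frequently changing boundary conditions in the case of the homogenized Dirichlet condition \textit{Sb. Math.} 205 1492--1527

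\bibitem[SW]{SW} Z. Shen, J. Wallace 2022 Uniform $W^{1,p}$ estimates and large-scale regularity for Dirichlet problems in perforated domains \texttt{arXiv:2209.00192}

\bibitem[Su]{Su} T.A. Suslina 2018 Homogenization of the Dirichlet problem for higher-order elliptic equations with periodic coefficients \textit{St. Petersburg Math. J.} 29 325--362

\end{thebibliography}
\end{document}
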